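# Ring Dark Solitons around a Vortex of Arbitrary Charge: Equilibria, Normal Modes and Proof of Instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study any number of concentric ring dark solitons (RDSs) surrounding a vortex of any charge in a harmonically trapped condensate. In the Thomas-Fermi limit, we obtain the ring radii and a dispersion relation for the in-phase and out-of-phase azimuthal modes. Both are proved from the Gross-Pitaevskii and Bogolyubov-de Gennes equations, with error bounds that are uniform in the charge. The relation corrects the existing filament prediction, which lacks a Doppler shift and has only half of the vortex-induced reduction of the snaking term. A large charge switches off the snaking modes one at a time, at explicit thresholds. We prove, however, that no charge can stabilize the rings at large density.

## I. Introduction

Dark solitons and vortices are the basic nonlinear excitations of repulsive Bose-Einstein condensates [1]. In two dimensions they are closely related, because a soliton stripe breaks into vortices through the snaking instability [2]. Closing the stripe on itself produces the ring dark soliton (RDS), which was introduced in optics [3], proposed for condensates in Ref. [4], and recently observed to decay into vortex necklaces [5].

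The available theory of the RDS at large density rests mostly on effective particle and filament models [6,7]. The filament method of Ref. [8] predicts the frequencies $\omega^2=4/3-m^2/2$ for the azimuthal modes $m$ of one ring, and it has been extended to interacting stripes [9]. Axisymmetric ring motion in a radial flow was treated recently in Ref. [10]. In one dimension, trapped multi-soliton states have been constructed rigorously [11], and their frequencies have been approximated variationally by those of a Toda chain [12].

The work closest to ours is that of Wang, Kolokolnikov, Frantzeskakis, Carretero-González and Kevrekidis [13]. For one ring around a vortex of charge $S$, at chemical potential $\mu$, their filament calculation gives

$$\omega^2\sim\frac43\Big(1+\frac{2S^2}{\mu^2}\Big)-\frac{m^2}{2}\Big(1-\frac{2S^2}{\mu^2}\Big).\tag{1}$$

Together with computations for $S\le3$, this led them to conclude that the vortex weakens the instability without removing it. They also derived the equilibrium radii of several rings. The spectrum of two rings was studied only numerically, and the oscillatory instabilities found for $S\neq0$ are not captured by Eq. (1).

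Here we treat $N$ rings and all charges together. We prove that, as $\mu-S\to\infty$, the linearized problem has eigenfrequencies obeying

$$(\omega-m\sigma)^2\simeq\frac23(2+\sigma^2)\Lambda_l-\frac{m^2}{2}(1-\sigma^2),\qquad \sigma=\frac{4S}{\mu+\sqrt{\mu^2+8S^2}},\tag{2}$$

where $\Lambda_0=1<\Lambda_1<\dots<\Lambda_{N-1}$ are the eigenvalues of an explicit tridiagonal matrix. It follows that every such state is unstable once $\mu-S$ exceeds a constant depending only on $N$. We are not aware of an earlier proof even for $N=1$, $S=0$.

Several of our tools are borrowed. Factoring out the background is standard [11,14], and we locate the rings by an energy argument of the type used for clustered Allen-Cahn layers [15]. The last step uses Pontryagin's invariant subspace theorem [16], in the spirit of the perturbation theory of Ref. [17].

Section II sets up the problem, and Sec. III contains the proof, which ends in the precise statement. Section IV compares the result with Ref. [13], and Sec. V lists open questions.

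## II. Model and Setup

We consider the Gross-Pitaevskii equation with unit trap frequency,

$$i\psi_t=-\tfrac12\nabla^2\psi+\tfrac12r^2\psi+|\psi|^2\psi .$$

Stationary states $\psi=e^{-i\mu t+iS\theta}u(r)$, with integer $S\ge0$, satisfy

$$L_0u\equiv-\tfrac12\nabla_r^2u+(u^2-n)u=0,\qquad n(r)=\Delta-\tfrac12\xi^2 .\tag{3}$$

Here $\nabla_r^2=\partial_r^2+r^{-1}\partial_r$, $\xi=r-S/r$, and $\Delta=\mu-S$ is the peak Thomas-Fermi (TF) density.

An *$N$-ring state* is a real, regular, decaying solution with exactly $N\ge1$ positive zeros $r_1<\dots<r_N$. Such states bifurcate from the linear limit at $\Delta=2N+1$. Our results apply to every $N$-ring state, so uniqueness is not needed. We write $\eta$ for the positive solution of Eq. (3), the vortex without rings.

Define

$$R^2=\frac{\mu+\sqrt{\mu^2+8S^2}}{4},\quad\sigma=\frac S{R^2},\quad n_0=n(R)=\frac32R^2(1-\sigma^2),\quad\gamma=\frac{4+2\sigma^2}{n_0^2}.$$

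Thus $\sigma\in[0,1)$ is the angular velocity of the flow at $r=R$. For all $S$, one has $\mu/2\le R^2<\mu$ and $3\Delta/4\le n_0\le\Delta$.

We add to $u$ the perturbation $a\,e^{i(m\theta-\omega t)}+\bar b\,e^{-i(m\theta-\bar\omega t)}$, with $m\ge0$, and set $X=(p,q)=(a+b,a-b)$ and $\nu=\omega-m\sigma$. The Bogolyubov-de Gennes (BdG) problem becomes

$$HX=\nu JX,\qquad H=\begin{pmatrix}L_+&v\\ v&L_-\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\tag{4}$$

where $L_-=L_0+m^2/(2r^2)$, $L_+=L_-+2u^2$ and $v=m(S/r^2-\sigma)$. Inner products are taken in $L^2(r\,dr)$. The operator $\mathcal H=JH$ is real and has discrete spectrum, so any nonreal $\omega$ signals instability.

Let $\zeta$ be the unique minimizer of the strictly convex function

$$U(\zeta)=\frac\gamma2\sum_{j=1}^N\zeta_j^2+12\sum_{j=1}^{N-1}e^{-2(\zeta_{j+1}-\zeta_j)},$$

and let $\gamma\Lambda_0<\dots<\gamma\Lambda_{N-1}$ be the eigenvalues of the Hessian $U''(\zeta)$. Uniform translation gives $\Lambda_0=1$. We denote the right-hand side of Eq. (2) by $\nu_l^2$.

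Fix $N$ and $M>0$. We consider azimuthal numbers in either of the ranges

$$\text{(I)}\ \ m\sqrt{1-\sigma^2}\le M,\qquad\qquad\text{(II)}\ \ 2S\le m\le\ln\Delta .$$

Throughout, $\epsilon=1/\Delta$ is small, and constants depend only on $N$ and $M$. The symbol $\tilde O(\epsilon^i)$ means $O(\epsilon^i\ln^C\Delta)$, and "negligible" means smaller than every power of $\epsilon$.

## III. Analytical Results

### A. The vortex background

We use two standard comparison facts. Suppose that, on an interval, $a\ge a_0>0$ and $|\Gamma|$ is small. Let $D$ be the distance to the endpoints.

- **(C1)** If $-g''-\Gamma g'+ag=h$, then $|g|\le a_0^{-1}\sup|h|+Ce^{-cD}\sup|g|$.
- **(C2)** If $g>0$ solves $g''+\Gamma g'+2(a-g^2)g=0$, then $g\ge c$ for $D\ge C$.

The first follows from exponential barriers. The second follows by comparison with small multiples of a principal Dirichlet eigenfunction.

The maximum principle gives $\eta^2<\Delta$. Consider an interval where $n\asymp\Delta$, and where $n$ and $r$ vary no faster than on a scale $\varrho\gg\Delta^{-1/2}$. The difference $g=\eta-\sqrt n$ obeys $-\frac12\nabla_r^2g+\eta(\eta+\sqrt n)g=\frac12\nabla_r^2\sqrt n$. We apply (C2) to $\eta$, and then (C1) to this equation and successively to its derivatives. This gives the usual interior TF estimate

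$$\eta^2=n\,[1+O(\Delta^{-1}\varrho^{-2})],\tag{5}$$

in which each derivative costs a factor $1/\varrho$.

We also need a global property: *$\beta=\eta_r/\eta$ is strictly decreasing.*

To prove it, first put $g=\eta/r^S$. Then $(r^{2S+1}g_r)_r=r^{2S+1}hg$, where $h=r^2+2\eta^2-2\mu$ is negative near the origin. At a first zero of $g_r$ we would have $h\ge0$. Since $h$ increases wherever $g_r\ge0$, the function $g$ would increase from there on, which is impossible. Hence $\beta<S/r$.

Next, differentiating Eq. (3) gives

$$(r\eta^2\beta_r)_r=r\eta^2G,\qquad G=\frac{\beta}{r^2}+2r-\frac{2S^2}{r^3}+4\eta^2\beta,$$

$$G_r=\Big(\frac1{r^2}+4\eta^2\Big)\beta_r+2+8\eta^2\beta^2+\frac{6S^2-2r\beta}{r^4}.$$

Thus $G_r>0$ wherever $\beta_r\ge0$. Near the origin $\beta_r<0$. At a first zero of $\beta_r$ we would have $G\ge0$, and both quantities would stay positive thereafter. This contradicts the Gaussian decay of $\eta$ and proves the property.

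Now write $u=\eta w$ and $dz=\eta\,dr$. Let $T\propto r\eta^3$ and $\Gamma=T'/T$, where primes denote $z$-derivatives. Equation (3) becomes exactly

$$w''+\Gamma w'+2(1-w^2)w=0,\tag{6}$$

and

$$\eta^2\Gamma'=3\beta_r-(r^{-2}+\beta/r+3\beta^2)<0 .$$

Near $R$, Eq. (5) applies with $\varrho\asymp\sqrt\Delta$, uniformly in $S$. Since $(rn^{3/2})_r=n^{1/2}(\mu-2r^2+S^2/r^2)$, the only zero of $\Gamma$ lies at $r=R+O(\epsilon^{3/2})$. We place $z=0$ there and normalize $T(0)=1$, dropping the same positive constant from all inner products. For $|z|\le c\Delta$,

$$\eta^2=n_0[1+O(\epsilon|z|+\epsilon^2)],\qquad\Gamma'=-\gamma[1+O(\epsilon|z|+\epsilon^2)].\tag{7}$$

### B. Equilibrium of multiple RDSs

The identity $[r(u_r\eta-u\eta_r)]_r=2ru\eta(u^2-\eta^2)$ excludes intervals on which $|u|>\eta$, so $|w|<1$. Also, $(Tw')'=-2T(1-w^2)w$, and $Tw'$ vanishes at both ends of the domain. Therefore $w$ is monotone before the first node $z_1$ and after the last node $z_N$, and it has exactly one critical point $y_j$ between $z_j$ and $z_{j+1}$.

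Let $\mathcal E=w'^2-(1-w^2)^2$. Then

$$(T^2w'^2)'=T^2[(1-w^2)^2]',\qquad\mathcal E'=-2\Gamma w'^2 .\tag{8}$$

Integrating the first identity from either end, where $T$ increases inward, shows that $\mathcal E\le0$ near both ends. The second identity and the sign of $\Gamma$ then give $\mathcal E\le0$ everywhere. In addition, (C2) and (C1), applied to $|w|$ and $1-|w|$, give for $|z|\le c\Delta$

$$1-w^2\le C\exp\big[-c\min\big(\Delta,\ \min_j|z-z_j|\big)\big].\tag{9}$$

Suppose that $z_1<-2$. On $[z_1,z_1+\frac12]$ we have $|w|\le\frac12$ and $\Gamma\ge c\epsilon^2$. Either $\mathcal E<-\frac14$ somewhere on this interval, or $w'^2\ge\frac5{16}$ throughout it. In both cases $\mathcal E\le-c\epsilon^2$ on $[z_1+1,0]$, so $1-w^2\ge c\epsilon$ there. By Eq. (9), every point of $[z_1+1,0]$ with $|z|\le c\Delta$ is within $C\ln\Delta$ of a node. As there are only $N$ nodes, $z_1\ge-C\ln\Delta$. The same argument gives $z_N\le C\ln\Delta$.

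Put $y_0=-\ln^2\Delta$, $y_N=\ln^2\Delta$ and $I_j=[y_{j-1},y_j]$, and call $[y_0,y_N]$ the *cluster*. Outside it, $1-w^2$ is negligible by Eq. (9) and monotonicity. Inside it, $\Gamma=\tilde O(\epsilon^2)$. Hence $\mathcal E=\tilde O(\epsilon^2)$ everywhere, and on $I_j$

$$|w'|=1-w^2+\tilde O(\epsilon),\qquad w=\pm\tanh(z-z_j)+\tilde O(\epsilon).\tag{10}$$

For $1\le j<N$, let $e_j=1-w(y_j)^2=\tilde O(\epsilon)$, and set $e_0=e_N=0$. Integrating the first identity in Eq. (8) from $y_j$ gives $w'^2=[1+\tilde O(\epsilon^2)][(1-w^2)^2-e_j^2]$ between the adjacent nodes. The logarithmic asymptotics of the resulting complete elliptic integral yield

$$z_{j+1}-z_j=\ln(8/e_j)+\tilde O(\epsilon).\tag{11}$$

Integrating the second identity over $I_j$, with $\int\operatorname{sech}^4=4/3$, gives

$$e_{j-1}^2-e_j^2=\tfrac83\gamma z_j+\tilde O(\epsilon^3).$$

Together, these relations say that $\nabla U(z_1,\dots,z_N)=\tilde O(\epsilon^3)$. Since $U''\ge\gamma\asymp\epsilon^2$, we conclude that

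$$z_j=\zeta_j+\tilde O(\epsilon),\qquad r_j=R+\zeta_j/\sqrt{n_0}+\tilde O(\Delta^{-3/2}).\tag{12}$$

For $S=0$, the equations $\nabla U=0$ are the $N$-ring equations obtained formally in Ref. [13].

Summing these equations gives $\sum_j\zeta_j=0$ and $24e^{-2(\zeta_{j+1}-\zeta_j)}=-\gamma\sum_{i\le j}\zeta_i$. It follows that all spacings are asymptotic to $\ln\Delta$. Consequently, $(U''/\gamma-1)/\ln\Delta$ tends to the Laplacian of a chain with bond weights $j(N-j)$. This Laplacian maps $j^l$ to $l(l+1)j^l$ plus lower powers of $j$. Hence, as for the one-dimensional chain [12],

$$\Lambda_l\sim l(l+1)\ln\Delta\qquad(l\ge1).\tag{13}$$

In particular, the numbers $\nu_l^2$ are separated by gaps larger than one.

### C. Angular modes near the rings

With $(p,q)=\eta(P,Q)$, Eq. (4) reads

$$K_+P=fQ-\tfrac12k^2P,\qquad K_-Q=fP-\tfrac12k^2Q,\tag{14}$$

where

$$K_-=-\frac1{2T}\partial_zT\partial_z+w^2-1,\quad K_+=K_-+2w^2,\quad f=\frac{\nu-v}{\eta^2},\quad k=\frac m{r\eta}.$$

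Equation (6) provides the exact relations $K_-w=0$ and $K_+w'=\frac12\Gamma'w'$. Also, $\Phi=2|w|-w^2\in[0,1]$ satisfies, away from the nodes,

$$K_+\Phi=4|w|^3-3w^2+1+\mathcal E\ge\tfrac12 .\tag{15}$$

Thus, with Dirichlet conditions at the nodes, $K_+\ge\frac12$, and its inverse has norm at most 2 in the supremum norm.

We solve Eq. (14) on the window $|z|\le Z=\Delta/\ln^3\Delta$, for $|\nu|\le\ln^2\Delta$. On this window $Z(|f|+k)=O(1/\ln\Delta)$. On the cluster,

$$T=1+\tilde O(\epsilon^2),\quad f=\nu/n_0+\tilde O(\epsilon^2),\quad k^2=k_0^2+\tilde O(\epsilon^3),$$

where $k_0^2=m^2/(R^2n_0)$.

Let $c\in\mathbb C^N$ be a unit vector, representing the ring displacements. Define on $I_j$

$$\chi=c_jw'+\frac14\sum_{i=1}^{N-1}(c_{i+1}-c_i)\,w''(y_i)\,e^{-2|z-y_i|},$$

and use the formulas for $I_1$ and $I_N$ outside the cluster as well. The exponentials make $\chi$ continuously differentiable. We have $w''(y_i)^2=4e_i^2(1-e_i)$. Moreover, $|w'|\le1-w^2$ implies $1-w^2\le e_ie^{2|z-y_i|}$. It follows that $K_+\chi=\tilde O(\epsilon^2)$ on the window.

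We seek $P=\chi+\Pi$, with $\Pi=0$ at the nodes and at $z=\pm Z$, and we impose $Q(y_0)=Q'(y_0)=0$. For now, $P'$ may jump at the nodes.

If $K_-Q=g$ with these initial data, then

$$F\equiv T(wQ'-w'Q)=-2\int_{y_0}^zTwg\,dz .$$

Integrate $(Q/w)'=F/(Tw^2)$ away from the nodes, and use Gronwall's inequality across unit intervals around them. This gives

$$\sup|Q|\le C\int_{-Z}^Z(|F|+|g|)\,dz\le CZ^2\sup|g| .\tag{16}$$

For the particular source $g=f\chi$, we have $\int_{I_j}ww'\,dz=\tilde O(\epsilon)$. Hence $F=\tilde O(\epsilon^2)$ at each $y_j$ and outside the cluster, and the first bound in Eq. (16) is $\tilde O(\epsilon)$.

By Eqs. (15) and (16), iteration of Eq. (14) is a contraction in the norm $Z\sup|\Pi|+\sup|Q|$, with factor $O(1/\ln\Delta)$. The solution is linear in $c$, analytic in $\nu$, and satisfies

$$\Pi=\tilde O(\epsilon^2),\qquad Q=\tilde O(\epsilon).\tag{17}$$

The formula for $F$ then shows that $Q'=\tilde O(\epsilon^2)$ at each $y_j$ and outside the cluster.

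Integrate the second equation of (14) over $I_j$ with weight $T$. The boundary terms are $\tilde O(\epsilon^2)$, and Eq. (10) gives

$$\int_{I_j}Tw'Q\,dz=-\frac{2\nu}{n_0}c_j+\tilde O(\epsilon^2).\tag{18}$$

Next, apply Green's identity to $w'$ and $P$ on $I_j$. If $\mathcal J_j$ is the jump of $P'$ at $z_j$, then, up to negligible terms,

$$\tfrac12Tw'(z_j)\,\mathcal J_j=\int_{I_j}Tw'\big[fQ-\tfrac12(k^2+\Gamma')P\big]dz-\tfrac12\big[Tw''P\big]_{y_{j-1}}^{y_j}.$$

Here $w''P|_{y_j}=e_j^2(c_{j+1}-c_j)+\tilde O(\epsilon^3)$. By Eqs. (11) and (12), $\frac34e_j^2=48e^{-2(\zeta_{j+1}-\zeta_j)}+\tilde O(\epsilon^3)$. Using Eq. (18), we arrive at

$$\tfrac12Tw'(z_j)\,\mathcal J_j=\tfrac23\big[\big(U''(\zeta)-k_0^2-3\nu^2/n_0^2\big)c\big]_j+\tilde O(\epsilon^3).\tag{19}$$

The real symmetric matrix $n_0^2(U''-k_0^2)/3$ has precisely the eigenvalues $\nu_l^2$. Suppose that $|\nu_l|\ge1/\ln\Delta$, and choose either sign of $\nu_l$. By Rouché's theorem, all jumps vanish for some $\nu_*=\nu_l+\tilde O(\epsilon)$ and some unit vector $c$. Because of the gaps between the $\nu_l^2$, we may take $c$ within $\tilde O(\epsilon)$ of a real vector.

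We now have an exact solution of Eq. (14) on the window. Since $\mathcal H$ is not self-adjoint, this alone does not imply a nearby eigenvalue. The next two subsections supply that step.

### D. Counting negative-energy directions

The index of a quadratic form is the maximal dimension of a subspace on which it is negative. We claim that *for some real $\tau=\tilde O(\epsilon)$, the index of $H-\tau J$ is at most a constant $\kappa(N,M)$.*

Dropping $2u^2$ from $L_+$ and returning to $(a,b)$ bounds $H$ from below by $(L_-+v)\oplus(L_--v)$. In range (II), take $\tau=-m\sigma$, which replaces $v$ by $mS/r^2\le m^2/(2r^2)$. Both blocks are then bounded below by $L_0$, which has $N$ negative eigenvalues by Sturm's theorem. The index is therefore at most $2N$. The same holds, with $\tau=0$, if $m=0$ or $S=0$.

In the remaining case we take $\tau=0$, and we have $1\le m\le CR/\sqrt\Delta$. It suffices to bound the index along sequences with $\Delta\to\infty$ on which $S$ either stays bounded or tends to infinity. Imposing $X=0$ at one radius, which we call a *cut*, lowers the index by at most two. We may therefore treat a bounded number of zones separately.

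Fix a small $\delta>0$, and define $r_b>R$ by $n(r_b)=\delta\Delta$. If $S\to\infty$, define $r_a<R$ in the same way. Equation (5) applies at $r_a$, since there $\varrho\asymp r_a\sqrt\Delta/R$ and $\varrho\sqrt\Delta\asymp(1/S+1/\Delta)^{-1}\to\infty$. If $S$ is bounded, let $r_a=A/\sqrt\mu$ with $A$ large, and use (C2) instead. In either case $\eta^2\ge c\Delta$ at $r_a$ and $r_b$. By the log-concavity of $\eta$, the same bound holds between them.

**Forbidden zones.** We have

$$L_-\pm v\ge-\tfrac12\nabla_r^2+\tfrac12(\xi\mp m/r)^2-\Delta-M .$$

For bounded $S$, this gives a bounded index on the disk $r<r_a$, whose radius is $O(\Delta^{-1/2})$. Outside that disk, or everywhere if $S\to\infty$, we have $m/(r|\xi|)\to0$ on the set $|\xi|\ge2\sqrt\Delta$. The form is positive there.

**Edge zones.** These extend from $r_b$, and from $r_a$ if $S\to\infty$, to $|\xi|=2\sqrt\Delta$. In each of them $r$ changes by a bounded factor, and

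$$r|n_r|\asymp R\sqrt\Delta,\qquad r|v|=m|(1-\sigma)r-\xi|\le CR .$$

Let $B=r\beta$. Equation (5) at $r_a$ or $r_b$, together with the monotonicity of $\beta$, shows that $B$ has the sign of $n_r$ and that $|B|\ge B_0=cR/(\delta\sqrt\Delta)$. The constants here do not depend on $\delta$.

Let $\hat L_\pm$ denote $L_\pm$ with $u$ replaced by $\eta$. Differentiating Eq. (3) gives $\hat L_+|\eta_r|\ge|n_r|\eta$. Direct calculation shows that $g=r^{-B_0\operatorname{sgn}B}\eta$ satisfies $\hat L_-g\ge B_0|B|g/(2r^2)$. These positive supersolutions imply the form bounds

$$\hat L_+\ge\frac{r|n_r|}{|B|},\qquad\hat L_-\ge\frac{B_0|B|}{2r^2}.$$

Since $1-w^2$ is negligible here, $L_\pm\ge\frac12\hat L_\pm$. The product of the two lower bounds is at least $cR^2/(\delta r^2)$, which exceeds $4v^2$ for small $\delta$. Hence $H\ge0$ in the edge zones.

**Bulk.** On $[r_a,r_b]$, cut at the nodes and critical points of $w$. Equation (15) gives $L_+\ge\eta^2/2$. Put $q=u\phi$ and $t=\ln r$. Completing the square in $p$ gives

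$$\langle X,HX\rangle\ge\int w^2\big(\tfrac12\eta^2|\phi_t|^2-2r^2v^2|\phi|^2\big)dt .$$

On each piece $|w|$ is monotone, and $\phi$ vanishes at the endpoint $t_*$ where $|w|$ is larger. Thus $w^2|\phi|^2\le|t-t_*|\int w^2|\phi_t|^2dt$. The form is therefore nonnegative on the piece if

$$\int r^2v^2|t-t_*|\,dt\le c\Delta .\tag{20}$$

As $r|v|\le CR$ in the bulk, Eq. (20) holds on pieces of $t$-length at most $c\sqrt\Delta/R$.

If $\sigma\ge\frac12$, the entire bulk has $t$-length $O(\sqrt\Delta/R)$, so boundedly many further cuts suffice. If $\sigma<\frac12$, then $R^2\asymp\Delta$, and boundedly many cuts handle everything except a possible piece $A'r_a<r<r_1$, with $A'$ a large constant. On that piece, $t_*$ is the left endpoint and $r|v|\le CmS/r\le C\sqrt\Delta\,r_a/r$. The integral in Eq. (20) is then at most $C\Delta/A'^2$. This proves the claim.

The kernel of $H-\tau J$ has dimension at most four. After an arbitrarily small change of $\tau$, and increasing $\kappa$ by four, we may assume that $H-\tau J$ is invertible.

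### E. The BdG eigenfrequencies

The form $[X,Y]=\langle X,(H-\tau J)Y\rangle$ makes the form domain of $H$ a Pontryagin space with $\kappa'\le\kappa$ negative squares. Pontryagin's theorem [16] states that a bounded self-adjoint operator on such a space has a $\kappa'$-dimensional invariant subspace $\mathcal N$ on which the form is nonpositive.

We apply it to the injective operator $(H-\tau J)^{-1}J=(\mathcal H-\tau)^{-1}$. Let $x_1,\dots,x_{\kappa'}$ be the eigenvalues of $\mathcal H$ on $\mathcal N$, with multiplicity, and set $\varpi(x)=\prod_i(x-\bar x_i)$.

For smooth, compactly supported $V$, the vector $\varpi(\mathcal H)V$ is $[\cdot,\cdot]$-orthogonal to $\mathcal N$, by the Cayley-Hamilton theorem. If its square were negative, adjoining it to $\mathcal N$ would give a nonpositive subspace of dimension $\kappa'+1$, which is impossible. Hence

$$[\varpi(\mathcal H)V,\varpi(\mathcal H)V]\ge0 .\tag{21}$$

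We test this inequality on the solution of Sec. III C. Call a pair $(P,Q)$ *slow* on a region if, for every $i\ge0$,

$$\partial_z^iP=\tilde O(\epsilon^{i+2}),\qquad\partial_z^iQ=\tilde O(\epsilon^{i+1}).$$

Our solution is slow on $Z/4\le|z|\le3Z/4$. Indeed, $1-w^2$ and its derivatives are negligible there, and the bounds on $P$, $Q$ and $Q'$ are already known. Suppose the bounds hold for $P$ up to order $i-1$ and for $Q$ up to order $i$. Differentiating the second equation of (14) $i-1$ times gives the bound on $\partial_z^{i+1}Q$. Differentiating the first equation $i$ times and applying (C1), on a slightly smaller region, gives the bound on $\partial_z^iP$.

The operator $\mathcal H$ acts as

$$(P,Q)\mapsto\big(vP+\eta^2(K_-+\tfrac12k^2)Q,\ \ vQ+\eta^2(K_++\tfrac12k^2)P\big),$$

so it preserves slowness on this region. Two slow pairs contribute

$$\int T\eta^{-2}(\bar P_1Q_2+\bar Q_1P_2)\,dz=\tilde O(\epsilon^3)$$

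to the pairing $\langle\cdot,J\cdot\rangle$. They therefore also contribute $\tilde O(\epsilon^3)$ to $[\cdot,\cdot]$.

Let $X=\vartheta(z/Z)\,\eta\,(P,Q)$, where $\vartheta$ is a smooth real cutoff equal to one on $[-\frac13,\frac13]$ and supported in $(-\frac23,\frac23)$. For $i\ge1$, the vector $(\mathcal H-\nu_*)^iX$ is slow and is supported where the cutoff varies. Equations (17) and (18) give

$$\langle X,JX\rangle=-\frac{4\operatorname{Re}\nu_l}{n_0^2}+\tilde O(\epsilon^3),\qquad\langle\bar X,JX\rangle=-\frac{4\nu_l}{n_0^2}+\tilde O(\epsilon^3).$$

Put $Y=X$ if $\nu_l$ is real, and $Y=(X-\bar X)/\sqrt2$ if $\nu_l$ is imaginary. In both cases

$$[Y,Y]=-4|\nu_l|^2/n_0^2+\tilde O(\epsilon^3).$$

Let $d$ be the smaller of 1 and the distance from $\nu_*$ to the spectrum of $\mathcal H$, and suppose that $d>0$. The spectrum is symmetric under conjugation, so it contains every $\bar x_i$. Expanding the product

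$$\frac{\varpi(\mathcal H)X}{\varpi(\nu_*)}=\prod_i\Big(1+\frac{\mathcal H-\nu_*}{\nu_*-\bar x_i}\Big)X$$

gives $X$ plus $d^{-\kappa}$ times a slow pair supported where the cutoff varies. The same holds for $\bar X$ and $\bar\nu_*$.

Now take $V$ to be $Y$, with $X$ replaced by $X/\varpi(\nu_*)$ and $\bar X$ by $\bar X/\varpi(\bar\nu_*)$. Equation (21) becomes

$$0\le-4|\nu_l|^2/n_0^2+d^{-2\kappa}\,\tilde O(\epsilon^3).$$

Therefore $d^{2\kappa}=\tilde O(\epsilon)$. Taking $\alpha=1/(2\kappa+1)$, we have proved the following.

**Theorem.** *Fix $N\ge1$ and $M>0$. There are $\Delta_0$ and $\alpha>0$, depending only on $N$ and $M$, with the following property. For every integer $S\ge0$ and every $\mu\ge S+\Delta_0$, each $N$-ring state has radii given by Eq. (12). If $m$ lies in range (I) or (II), $0\le l<N$, and $|\nu_l|\ge1/\ln\Delta$, then for each choice of sign the BdG problem has an eigenfrequency $\omega$ with*

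$$|\omega-m\sigma\mp\nu_l|\le\Delta^{-\alpha},\qquad\nu_l^2=\frac23(2+\sigma^2)\Lambda_l-\frac{m^2}2(1-\sigma^2).$$

For any $\sigma<1$, there is an integer $m$ with $3\le m\sqrt{1-\sigma^2}\le4$. For this $m$ we have $\nu_0^2\le2-\frac92$, so the theorem with $M=4$ gives an unstable mode.

**Corollary.** *For each $N\ge1$ there is a constant $\Delta_N$ such that every $N$-ring state with $\mu\ge S+\Delta_N$ is linearly unstable, whatever the charge $S$ of its central vortex.*

## IV. Comparison with Earlier Results

### A. A single RDS with a central vortex

For $S=0$, the theorem justifies the filament frequencies of Ref. [8]. To compare with Eq. (1), let $\mu\to\infty$ at a fixed ratio $s=S/\mu$. Then $\sigma=2s+O(s^3)$, and for small $s$

$$\omega=2ms+O(s^3)\pm\Big[\frac43(1+2s^2)-\frac{m^2}2(1-4s^2)+O(s^4)\Big]^{1/2}.\tag{22}$$

This confirms the $m$-independent term of Eq. (1) and corrects that equation in two ways.

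First, the leading effect of the vortex is the Doppler shift, which is linear in $S$. It makes the snaking instability oscillatory, as was observed for $S\ne0$ in Ref. [13]. The reduced equation of that work has no term for advection along the ring.

Second, the vortex reduces the snaking term by $4s^2$ rather than $2s^2$. The missing half is the centrifugal reduction of the line tension, which the reduced energy of Ref. [13] omits from its bending term.

Equation (2) also shows that the effect of the vortex survives in the TF limit when $S$ is comparable to $\mu$. Since $S/\mu=\sigma/(2-\sigma^2)$, the limiting growth rate of the ring mode $m\ge2$ vanishes exactly when

$$\frac S\mu\ge\frac{\sqrt{(3m^2-8)(3m^2+4)}}{3m^2+16}.\tag{23}$$

The threshold is $2/7$ for $m=2$, about $0.56$ for $m=3$, and about $0.71$ for $m=4$. These values tend to one as $m\to\infty$, so unstable modes always remain.

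### B. Multiple concentric RDS states

For two rings, $\Lambda_1=1+W(96/\gamma)$, where $W$ is the Lambert function. Without a vortex, the out-of-phase branch is therefore

$$\omega^2\simeq\frac43\Big[1+W\Big(\frac{27\mu^2}2\Big)\Big]-\frac{m^2}2 .\tag{24}$$

Each out-of-phase mode thus ceases to snake as $\mu$ grows. For $m=5$, the right-hand side vanishes at $W=67/8$, that is, at $\mu\approx51.9$.

Reference [13] reported an unusual collision of two eigenvalues at the origin near $\mu=50$, beyond which they are stable. It identified the mode as $m=5$, with the rings deforming into anti-aligned pentagons. Equation (24) accounts for the location, direction and symmetry of this event without any fitted parameter.

The same work found a weak $m=0$ instability for $43.6\le\mu\le57.6$. On this interval, Eq. (24) gives frequencies between $3.48$ and $3.57$, close to the TF sound frequency $\sqrt{12}\approx3.46$ [1]. This suggests a resonance between the two modes, although we have not proved it.

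## V. Conclusions and Future Challenges

We have obtained and proved the TF dispersion relation of $N$ concentric RDSs around a vortex of arbitrary charge. It corrects the single-ring filament formula, supplies the out-of-phase branches, and shows that a central vortex cannot stabilize the rings at large density.

Several questions remain. We have not estimated $\Delta_N$, and the range $2N+1<\mu-S<\Delta_N$ is not covered. The agreement near $\mu=50$ is therefore a check on the formula and not a consequence of the theorem. At fixed $S$, the error $\Delta^{-\alpha}$ is too large to resolve the $S$-dependent terms of Eq. (22), which are established here for $S$ proportional to $\mu$. A sharper estimate would have to include the coupling to sound.

Finally, the theorem locates the ring modes but does not list the whole spectrum. A sector satisfying Eq. (23) may still contain weak resonant instabilities, or those of the multiply charged vortex itself [18]. It would be interesting to determine whether the argument of Sec. III E can also justify filament predictions for spherical shells and vortex rings.

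## References

[1] P. G. Kevrekidis, D. J. Frantzeskakis, and R. Carretero-González, *The Defocusing Nonlinear Schrödinger Equation* (SIAM, Philadelphia, 2015).

[2] E. A. Kuznetsov and S. K. Turitsyn, Sov. Phys. JETP **67**, 1583 (1988).

[3] Yu. S. Kivshar and X. Yang, Phys. Rev. E **50**, R40 (1994).

[4] G. Theocharis, D. J. Frantzeskakis, P. G. Kevrekidis, B. A. Malomed, and Yu. S. Kivshar, Phys. Rev. Lett. **90**, 120403 (2003).

[5] H. Tamura, C.-A. Chen, and C.-L. Hung, Phys. Rev. X **13**, 031029 (2023).

[6] A. M. Kamchatnov and S. V. Korneev, Phys. Lett. A **374**, 4625 (2010).

[7] V. A. Mironov, A. I. Smirnov, and L. A. Smirnov, J. Exp. Theor. Phys. **112**, 46 (2011).

[8] P. G. Kevrekidis, W. Wang, R. Carretero-González, and D. J. Frantzeskakis, Phys. Rev. Lett. **118**, 244101 (2017).

[9] P. G. Kevrekidis, W. Wang, G. Theocharis, D. J. Frantzeskakis, R. Carretero-González, and B. P. Anderson, Phys. Rev. A **100**, 033607 (2019).

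[10] A. M. Kamchatnov, B. I. Suleimanov, and E. N. Tsoy, arXiv:2504.01385.

[11] D. Pelinovsky, *Asymptotic properties of excited states in the Thomas-Fermi limit*, arXiv:0911.4737.

[12] M. Coles, D. E. Pelinovsky, and P. G. Kevrekidis, *Excited states in the Thomas-Fermi limit: a variational approach*, arXiv:0910.5249.

[13] W. Wang, T. Kolokolnikov, D. J. Frantzeskakis, R. Carretero-González, and P. G. Kevrekidis, Phys. Rev. A **104**, 023314 (2021); arXiv:2105.08032.

[14] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).

[15] K. Nakashima and K. Tanaka, Ann. Inst. H. Poincaré C **20**, 107 (2003).

[16] L. S. Pontryagin, Izv. Akad. Nauk SSSR Ser. Mat. **8**, 243 (1944); see also M. Chugunova and D. Pelinovsky, J. Math. Phys. **51**, 052901 (2010).

[17] H. Langer and B. Najman, J. Operator Theory **9**, 297 (1983).

[18] H. Pu, C. K. Law, J. H. Eberly, and N. P. Bigelow, Phys. Rev. A **59**, 1533 (1999).
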